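\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
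\newcommand{\hol}{\mathrm{hol}}
\newcommand{\rh}{\mathrm{rh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Rc}{{\R\text{-}\mathrm{c}}}
\newcommand{\derd}{\mathrm{D}}
\newcommand{\dere}{\mathrm{E}}
\newcommand{\BDC}{\derd^{\mathrm{b}}}
\newcommand{\Erc}{\dere_\Rc}
\newcommand{\Emid}[1]{{}^{1/2}\dere_\Rc^{#1}}
\newcommand{\Dmid}[1]{{}^{1/2}\derd_\Rc^{#1}}
\newcommand{\CE}{\C^{\dere}}
\newcommand{\OEn}{\sho^{\dere}}
\newcommand{\Edual}{\mathrm{D}^{\dere}}
\newcommand{\ddual}{\mathbb{D}}
\newcommand{\quot}{\mathrm{Q}}
\newcommand{\LE}{\mathrm{L}^{\dere}}
\newcommand{\sect}{\varGamma}
\newcommand{\ctens}{\mathbin{\overset{+}{\otimes}}}
\newcommand{\dtens}{\mathbin{\otimes^{\mathsf{D}}}}
\newcommand{\cihom}{\mathcal{I}hom^{+}}
\newcommand{\rihom}{\mathrm{R}\mathcal{I}hom}
\newcommand{\rhom}{\mathrm{R}\mathcal{H}om}
\newcommand{\dr}{\mathcal{DR}_X}
\newcommand{\sol}{\mathcal{S}ol_X}
\newcommand{\drE}{\mathcal{DR}^{\dere}_X}
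\newcommand{\solE}{\mathcal{S}ol^{\,\dere}_X}
\newcommand{\tone}{\xrightarrow{\;+1\;}}
\newcommand{\indlim}[1]{\mathop{\text{``$\varinjlim$''}}\limits_{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chv}{char}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Enhanced perversity via tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Agnolo and Kashiwara proved that the enhanced de Rham functor of a complex
manifold is exact, for the standard t-structure on holonomic $\D$-modules and
the middle perversity t-structure on $\R$-constructible enhanced ind-sheaves.
We give a short proof of this theorem, by comparing the growth of the
cohomological degrees of tensor powers on the two sides.

We also include a direct verification of the t-structure axioms.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a complex manifold of dimension $d$. Under the Riemann-Hilbert
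correspondence of \cite{Kas84}, regular holonomic $\D_X$-modules become
perverse sheaves. Without the regularity assumption, the correspondence takes
the form of a fully faithful functor
\[
\drE\colon \BDC_\hol(\D_X)\to\Erc(X)
\]
with values in $\R$-constructible enhanced ind-sheaves (\cite{DK16}).
In \cite{DK19}, D'Agnolo and Kashiwara defined on the target a self-dual
t-structure $\bigl(\Emid{\leq c}(X),\Emid{\geq c}(X)\bigr)_{c\in\R}$, in the
generalized sense of \cite{Kas16}, and showed that $\drE$ is exact
(\cite[Theorem~4.5.1]{DK19}). The aim of this paper is to give a simpler proof
of that result, which is Theorem~\ref{thm:main} below.

The original proof goes through an estimate for the complex $\OEn_X$ of enhanced
tempered holomorphic functions along an arbitrary real subanalytic set. The set
is uniformized, and the uniformizing map is complexified. One then needs a
vanishing theorem for enhanced tempered distributions, a bound on the flat
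dimension of transfer bimodules, and a series of lemmas on flat quasi-good
$\D$-modules (\cite[\S\S4.2--4.4]{DK19}). We replace all of this by the
following observation.

Let $\shm$ be a holonomic module. Over a suitable subanalytic simplex $S$, its
enhanced solution complex $\solE(\shm)$ is a direct sum of objects $\CE_W[-m]$,
where $W\subset S\times\R$ is either a graph $\{t=\varphi(x)\}$ or a band
$\{\varphi(x)\leq t<\psi(x)\}$. Set $\eps=0$ for a graph and $\eps=1$ for a band.
The difficulty lies in the bands, since their restriction to every point of $S$
is zero. However, they are detected by convolution: the $n$-th power of a
non-zero $\CE_W[-m]$ has cohomology in degree $nm+(n-1)\eps$. On the other hand,
along a complex stratum of codimension $j$, the $n$-th derived tensor power of
$\shm$ lies in degrees $\geq -nj$. The functor $\solE$ turns tensor products
into convolutions, and has bounded amplitude. So, if $S$ lies in that stratum,
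there is a constant $C$ with
\[
nm+(n-1)\eps\leq nj+C\qquad\text{for all }n\geq1.
\]
Hence $m+\eps\leq j$. This gives one half of the perversity conditions, and
duality gives the other.

From \cite{DK19} we take only definitions. Besides classical facts on sheaves
and $\D$-modules, we use the formalism of \cite{DK16}, and the results of that
paper recalled in \S\ref{sse:dec} and \S\ref{sse:sol}. Among these, the one not
invoked in \cite{DK19} is the compatibility of $\solE$ with tensor products.
Like constructibility and duality, which both proofs use, it rests on the
structure theorem of Kedlaya and Mochizuki. Apart from these results, all we
need to know about $\OEn_X$ is that it is a bounded complex. We do not recover
the estimate on $\OEn_X$ itself, and we do not discuss the other perversities
considered in \cite{DK19}.

Removing a constant by passing to tensor powers is an old device; see for
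example the last step of \cite{De74}. The convolution of two intervals, with its
extra degree, is computed in \cite[Example~2.5.1]{DK19}, and our numerical
criterion for perversity is a form of \cite[Lemma~3.5.3]{DK19}. The essential
image of $\drE$ was later described by Mochizuki \cite{Mo22} and Ito
\cite{It20}, and modelled by Kuwagaki \cite{Ku21}. Perverse t-structures on that
smaller category are constructed in \cite{It20,Ku21,It25} by means of functors
to ordinary constructible sheaves, and \cite{It20} compares them with the one of
\cite{DK19}. We know of no earlier use of tensor powers in this question.

The paper is arranged as follows.

Section~\ref{se:enh} collects what we need on enhanced ind-sheaves, and computes
convolution powers of graphs and bands.

Section~\ref{se:perv} gives the criterion for perversity. Its second part checks
the t-structure axioms, and is not needed for the proofs that follow it.

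Section~\ref{se:RH} bounds the tensor powers of a holonomic module, and deduces
the exactness theorem.

\section*{Notations}

The base field is $\C$. Manifolds are countable at infinity and
equidimensional. For a subanalytic set, $\dim$ is the real dimension, with
$\dim\varnothing=-\infty$.

An object of a triangulated category is \emph{built from} a family of objects if
it is obtained from them by finitely many extensions, without shifts.

For a standard t-structure and $c\in\R$, the superscript $\leq c$ (resp.\
$\geq c$) means that $H^i$ vanishes for all integers $i>c$ (resp.\ $i<c$).

\section{Enhanced ind-sheaves}\label{se:enh}

In this section and in the next one, $M$ is a real analytic manifold.
Our reference for enhanced ind-sheaves is \cite[\S4]{DK16}.

\subsection{Operations}\label{sse:op}
Let $\R_\infty=(\R,\overline\R)$ be the bordered line, with coordinate $t$, and
let $\pi\colon M\times\R_\infty\to M$ be the projection. The category of
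enhanced ind-sheaves is
\[
\dere(M):=\BDC(\mathrm{I}\C_{M\times\R_\infty})/\pi^{-1}\BDC(\mathrm{I}\C_M).
\]
It is a commutative tensor category for the convolution $\ctens$ in the variable
$t$, with inner hom $\cihom$. We write $K^{\otimes n}$ for the $n$-th
convolution power of $K$. The quotient functor $\quot$ has a left adjoint $\LE$,
and $\LE\quot F\simeq(\C_{\{t\geq0\}}\oplus\C_{\{t\leq0\}})\ctens F$. The
standard t-structure of $\dere(M)$ is defined by the cohomological degrees of
$\LE K$. Every object is bounded, and the conditions $K\in\dere^{\leq c}(M)$ and
$K\in\dere^{\geq c}(M)$ are local on $M$.

For $F\in\BDC(\C_{M\times\R})$ and $G\in\BDC(\C_M)$, set
\[
\CE_M:=\quot\bigl(\indlim{b\to+\infty}\C_{\{t\geq b\}}\bigr),\quad
F^\dere:=\CE_M\ctens\quot F,\quad
e(G):=(\C_{\{t=0\}}\otimes\pi^{-1}G)^\dere.
\]
For $K\in\dere(M)$ and a locally closed subanalytic subset $S$ of $M$, set
\[
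K_S:=\pi^{-1}\C_S\otimes K,\quad
\sect_SK:=\rihom(\pi^{-1}\C_S,K),\quad
\Edual K:=\cihom(K,e(\omega_M)).
\]
We will use the following properties.

\begin{itemize}
\item[(E1)] The functor $K\mapsto K_S$ is left adjoint to $\sect_S$, and
\[
(K_S)_T\simeq K_{S\cap T},\quad (K\ctens K')_S\simeq K_S\ctens K',\quad
\Edual(K_S)\simeq\sect_S\Edual K
\]
(\cite[\S4.3]{DK16}). For $T$ closed in $S$, there is a distinguished triangle
$K_{S\setminus T}\to K_S\to K_T\tone$. The functor $K\mapsto K_S$ is exact,
since it commutes with $\LE$. Hence $\sect_S$ is left exact.

\item[(E2)] The functor $F\mapsto F^\dere$ is triangulated, commutes with
convolution, and satisfies $F^\dere\simeq(\C_{\{t\geq0\}}\ctens F)^\dere$.
Since $\CE_M\ctens(\ast)$ is exact (\cite[Lemma~4.7.4]{DK16}),
\[
H^i(\C_{\{t\geq0\}}\ctens F)\simeq0\quad\Longrightarrow\quad H^i(F^\dere)\simeq0.
\]
In particular, $F\mapsto F^\dere$ is left exact.

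\item[(E3)] One has $\Edual(F^\dere)\simeq(a^{-1}\mathrm{D}_{M\times\R}F)^\dere$,
where $a(x,t)=(x,-t)$ and $\mathrm{D}_{M\times\R}$ is Verdier duality
(\cite[Proposition~4.8.3]{DK16}). In particular, $e$ commutes with duality.
The functor $e$ is fully faithful (\cite[Proposition~4.7.15]{DK16}).

\item[(E4)] The $\R$-constructible objects are those which are locally of the
form $F^\dere$, where the extension of $F$ by zero to $M\times\overline\R$ is
$\R$-constructible. They satisfy $\CE_M\ctens K\simeq K$ and
$\Edual\Edual K\simeq K$. They form a triangulated subcategory $\Erc(M)$,
preserved by $\Edual$ and by $K\mapsto K_S$, hence by $\sect_S$
(\cite[\S4.9]{DK16}).
\end{itemize}

\subsection{Bars}
Let $S\subset M$ be locally closed and subanalytic. By a \emph{function} on $S$
we mean a continuous map $S\to\R$ whose graph is subanalytic in
$M\times\overline\R$. Sets such as $\{t\geq\varphi\}$ are understood as subsets
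of $S\times\R$.

\begin{definition}
A \emph{bar} over $S$ is either a \emph{graph} $W=\{t=\varphi\}$ or a
\emph{band} $W=\{\varphi\leq t<\psi\}$, where $\varphi$ and $\psi$ are functions
on $S$ with $\varphi<\psi$. We set $\eps(W)=0$ for a graph and $\eps(W)=1$ for a
band, so that $\dim W=\dim S+\eps(W)$. We write $\CE_W:=(\C_W)^\dere$.
\end{definition}

For $T\subset S$ locally closed and subanalytic, $W|_T:=W\cap(T\times\R)$ is a
bar over $T$, and $(\CE_W)_T\simeq\CE_{W|_T}$.

For a function $\chi$ on $S$, convolution with $\C_{\{t=\chi\}}$ acts on sheaves
on $S\times\R$ as the translation $(x,t)\mapsto(x,t+\chi(x))$. Denoting by
$W+\chi$ the translate of $W$, we get
\begin{equation}\label{eq:transl}
\CE_{\{t=\chi\}}\ctens\CE_W\simeq\CE_{W+\chi}.
\end{equation}
As one can translate back, $\CE_W\not\simeq0$ implies $\CE_{W+\chi}\not\simeq0$.

A band $W=\{\varphi\leq t<\psi\}$ gives an exact sequence
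\[
0\to\C_W\to\C_{\{t\geq\varphi\}}\to\C_{\{t\geq\psi\}}\to0.
\]
The morphism $\C_{\{t\geq0\}}\ctens F\to F$ is invertible for the last two
sheaves, hence also for $\C_W$. Thus
$\C_{\{t\geq\chi\}}\ctens\C_{W'}\simeq\C_{W'+\chi}$ for any band $W'$ over $S$.
Convolving the exact sequence with $\C_{W'}$, we obtain a distinguished triangle
\begin{equation}\label{eq:bands}
\C_W\ctens\C_{W'}\to\C_{W'+\varphi}\to\C_{W'+\psi}\tone.
\end{equation}

\begin{lemma}\label{lem:bar}
For any bar $W$, one has
\[
\CE_W\in\dere^0(M)\quad\text{and}\quad\Edual\CE_W\in\dere^{\geq-\dim W}(M).
\]
\end{lemma}

\begin{proof}
The complex $\C_{\{t\geq0\}}\ctens\C_W$ is the sheaf $\C_{\{t\geq\varphi\}}$ for
a graph, and the sheaf $\C_W$ for a band. So the first assertion follows from
(E2). The complex $\mathrm{D}_{M\times\R}\C_W$ is the derived direct image of
the dualizing complex of $W$, and thus lies in degrees $\geq-\dim W$. So the
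second assertion follows from (E3) and (E2).
\end{proof}

\begin{lemma}\label{lem:power}
Let $W$ be a bar with $\CE_W\not\simeq0$, and let $n\geq1$. Then
$(\CE_W)^{\otimes n}$ has non-zero cohomology in degree $(n-1)\eps(W)$.
\end{lemma}

\begin{proof}
If $W=\{t=\varphi\}$, then $(\CE_W)^{\otimes n}\simeq\CE_{W+(n-1)\varphi}$ is a
non-zero object of $\dere^0(M)$.

Let $W=\{\varphi\leq t<\psi\}$, and take $W'=W$ in \eqref{eq:bands}. The sets
\[
W+\varphi=\{2\varphi\leq t<\varphi+\psi\}\quad\text{and}\quad
W+\psi=\{\varphi+\psi\leq t<2\psi\}
\]
are disjoint. So the second arrow of \eqref{eq:bands} is a morphism of sheaves
which vanishes on every stalk, and
\[
\C_W\ctens\C_W\simeq\C_{W+\varphi}\oplus\C_{W+\psi}[-1].
\]
By \eqref{eq:transl} and induction on $n$, the non-zero object
$\CE_{W+(n-1)\psi}[1-n]$ is a direct summand of $(\CE_W)^{\otimes n}$.
\end{proof}

\subsection{$\R$-constructible objects}\label{sse:dec}
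By a triangulation of $M$ we mean a locally finite subanalytic triangulation.
Its \emph{simplices} are the open ones, so that they form a partition of $M$.

\begin{definition}
A \emph{bar decomposition} of $K\in\Erc(M)$ consists of a triangulation of $M$
and, for each simplex $S$, an isomorphism of $K_S$ with a finite direct sum of
non-zero objects $\CE_W[-m]$, where $W$ is a bar over $S$ and $m\in\Z$. These
summands are the \emph{terms} over $S$. The \emph{weight} of the term
$\CE_W[-m]$ is
\[
m+\tfrac12\dim W=m+\tfrac12\bigl(\dim S+\eps(W)\bigr).
\]
\end{definition}

According to \cite[Lemma~4.9.9]{DK16}, for $K\in\Erc(M)$ there is a locally
finite partition of $M$ into locally closed subanalytic sets $S$, such that each
$K_S$ is a finite direct sum of shifts of objects
$(\C_{\{t\geq\varphi\}})^\dere$ and $(\C_{\{\varphi\leq t<\psi\}})^\dere$. The
former is $\CE_{\{t=\varphi\}}$ by (E2). This description persists when the
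partition is refined. By the triangulation theorem
(\cite[Proposition~8.2.5]{KS90}), we get:

\begin{proposition}\label{pro:dec}
Finitely many objects of $\Erc(M)$ admit bar decompositions with a common
triangulation. It may be chosen to refine a given locally finite subanalytic
partition of $M$.
\end{proposition}

Ordering the simplices by dimension and using (E1), one sees that, for any
locally closed subanalytic $T\subset M$,
\begin{equation}\label{eq:built}
\text{$K_T$ is, locally on $M$, built from the $K_{T\cap S}$, for $S$ a simplex.}
\end{equation}

\section{Enhanced perverse ind-sheaves}\label{se:perv}

Here we show that the middle perversity conditions are bounds on the weights of
a bar decomposition.

\subsection{Middle perversity}
The following is \cite[Definition~3.5.1]{DK19}, written out for the middle
perversity.

\begin{definition}\label{def:mid}
For $c\in\R$, let $\Emid{\leq c}(M)$ be the full subcategory of those
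$K\in\Erc(M)$ such that, for every integer $k\geq0$,
\begin{itemize}
\item[(P1)] $K_{M\setminus Z}\in\dere^{\leq c-k/2}(M)$ for some closed
subanalytic $Z$ with $\dim Z<k$,
\item[(P2)] $\sect_Z\Edual K\in\dere^{\geq-c-1/2-k/2}(M)$ for every closed
subanalytic $Z$ with $\dim Z\leq k$.
\end{itemize}
Let $\Emid{\geq c}(M)$ consist of those $K\in\Erc(M)$ with
$\Edual K\in\Emid{\leq-c}(M)$, and set
$\Emid{c}(M):=\Emid{\leq c}(M)\cap\Emid{\geq c}(M)$.
\end{definition}

It is immediate that $\Emid{\leq c}(M)$ increases with $c$, is closed under
extensions, and satisfies $\Emid{\leq c}(M)[-1]=\Emid{\leq c+1}(M)$. Dual
statements hold for $\Emid{\geq c}(M)$.

\begin{proposition}\label{pro:crit}
If $K\in\Erc(M)$ has a bar decomposition whose terms all have weight $\leq c$,
then $K\in\Emid{\leq c}(M)$.
\end{proposition}

\begin{proof}
For (P1), let $Z$ be the union of the simplices of dimension $<k$. A term
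$\CE_W[-m]$ over any other simplex has $m\leq c-k/2$. We conclude by
Lemma~\ref{lem:bar} and \eqref{eq:built}.

For (P2), let $Z$ be closed subanalytic with $\dim Z\leq k$. By
\eqref{eq:built}, the object $\sect_Z\Edual K\simeq\Edual(K_Z)$ is locally built
from the objects $(\Edual\CE_{W|_{Z\cap S}})[m]$, where $\CE_W[-m]$ is a term
over a simplex $S$. Since $\dim(Z\cap S)\leq(\dim S+k)/2$, Lemma~\ref{lem:bar}
places such an object in degrees at least
\begin{equation}\label{eq:P2}
-m-\eps(W)-\tfrac12\dim S-\tfrac k2 .
\end{equation}
This number is $\geq-c-\eps(W)/2-k/2\geq-c-1/2-k/2$.
\end{proof}

Recall from \cite{Kas16} that $G\in\BDC_\Rc(\C_M)$ belongs to
$\Dmid{\leq c}(\C_M)$ when $\dim\supp H^mG\leq2(c-m)$ for all $m$, and to
$\Dmid{\geq c}(\C_M)$ when its Verdier dual belongs to $\Dmid{\leq-c}(\C_M)$.

\begin{corollary}\label{cor:e}
The functor $e$ sends $\Dmid{\leq c}(\C_M)$ to $\Emid{\leq c}(M)$, and
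$\Dmid{\geq c}(\C_M)$ to $\Emid{\geq c}(M)$.
\end{corollary}

\begin{proof}
Let $G\in\Dmid{\leq c}(\C_M)$, and triangulate $M$ so that the sheaves $H^mG$
are constant on each simplex $S$. As $S$ is contractible, $G|_S$ is the direct
sum of its shifted cohomology sheaves. Hence $e(G)$ has a bar decomposition with
terms $\CE_{S\times\{0\}}[-m]$, where $S\subset\supp H^mG$. These have weight
$\leq c$. The second assertion follows by duality.
\end{proof}

\subsection{The t-structure axioms}\label{sse:axioms}
For completeness, we reprove that Definition~\ref{def:mid} gives a t-structure
(\cite[Theorem~3.5.2~(i)]{DK19}). The proofs in Section~\ref{se:RH} do not use
this subsection.

For $Z$ closed and subanalytic, say that $K$ is \emph{supported by} $Z$ if
$K_{M\setminus Z}\simeq0$. Equivalently, $K$ is a direct image from $Z$, or
$\sect_ZK\simeq K$. Objects of the form $\sect_ZL$ are supported by $Z$, and
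$\Edual$ preserves this condition.

\begin{lemma}\label{lem:dualbar}
Let $\CE_W[-m]$ be a term of weight $w$ over a simplex $S$. Then
\[
\bigl(\Edual(\CE_W[-m])\bigr)_S\simeq\CE_{W^*}[m+\dim W]
\]
for a translate $W^*$ of $W$. This object is non-zero and has weight $-w$.
\end{lemma}

\begin{proof}
Let $s=\dim S$. On $S\times\R$, which is homeomorphic to $\R^{s+1}$, the Verdier
duals of $\C_{\{t=\varphi\}}$ and $\C_{\{\varphi\leq t<\psi\}}$ are
$\C_{\{t=\varphi\}}[s]$ and $\C_{\{\varphi<t\leq\psi\}}[s+1]$. By (E3), the
formula holds with $W^*=W-2\varphi$ and $W^*=W-\varphi-\psi$, respectively.
\end{proof}

\begin{lemma}\label{lem:converse}
If $K\in\Emid{\leq c}(M)$, then every term of every bar decomposition of $K$ has
weight $\leq c$.
\end{lemma}

\begin{proof}
Let $\CE_W[-m]$ be a term over a simplex $S$ of dimension $s$.

If $W$ is a graph, take $Z$ as in (P1) with $k=s$. Then $S\setminus Z$ is not
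empty, and $\CE_{W|_{S\setminus Z}}$ is non-zero, being a translate of
$e(\C_{S\setminus Z})$. Its shift by $[-m]$ is a direct summand of
$K_{S\setminus Z}\in\dere^{\leq c-s/2}(M)$. Hence $m+s/2\leq c$.

If $W$ is a band, (P2) and (E1) show that
$\Edual(K_S)\simeq\sect_S\sect_{\overline S}\Edual K$ lies in degrees
$\geq-c-1/2-s/2$. By Lemma~\ref{lem:dualbar}, it has non-zero cohomology in
degree $-m-s-1$. Hence $m+(s+1)/2\leq c$.
\end{proof}

\begin{proposition}\label{pro:tstr}
The pair $\bigl(\Emid{\leq c}(M),\Emid{\geq c}(M)\bigr)_{c\in\R}$ is a self-dual
t-structure on $\Erc(M)$ in the sense of \cite{Kas16}. More precisely:
\begin{itemize}
\item[(i)] $\Emid{\leq c}(M)$ depends only on $\lfloor2c\rfloor$;
\item[(ii)] $\Hom(K,K')=0$ if $K\in\Emid{\leq c}(M)$, $K'\in\Emid{\geq c'}(M)$
and $c<c'$;
\item[(iii)] for $K\in\Erc(M)$ and $c\in\frac12\Z$, there is a distinguished
triangle $K'\to K\to K''\tone$ with $K'\in\Emid{\leq c}(M)$ and
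$K''\in\Emid{\geq c+1/2}(M)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Weights lie in $\frac12\Z$, so this follows from
Proposition~\ref{pro:crit} and Lemma~\ref{lem:converse}.

\smallskip\noindent
(ii) Set $L=K\ctens\Edual K'$, so that $\Hom(K,K')\simeq\Hom(L,e(\omega_M))$.
Choose bar decompositions of $K$ and $\Edual K'$ with a common triangulation, and
let $\CE_W[-m]$ and $\CE_{W'}[-m']$ be respective terms over a simplex of
dimension $s$. By \eqref{eq:transl} and \eqref{eq:bands}, their convolution lies
in degrees at most
\[
m+m'+\min\bigl(\eps(W),\eps(W')\bigr)\leq c-c'-s<-s,
\]
where we used Lemma~\ref{lem:converse}. So $L_U$ lies in degrees $<-s$, for $U$
the union of the simplices of dimension $s$. By Lemma~\ref{lem:bar},
$\sect_Ue(\omega_M)\simeq\Edual\CE_{U\times\{0\}}$ lies in degrees $\geq-s$.
Hence
\[
\Hom(L_U,e(\omega_M))\simeq\Hom(L_U,\sect_Ue(\omega_M))=0.
\]
As $L$ is built from these objects $L_U$, for $0\leq s\leq\dim M$, we get (ii).

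\smallskip\noindent
(iii) We use the gluing construction of \cite[\S1.4]{BBD82}. Assume that $K$ is
supported by a closed subanalytic set $Z$ of dimension $\leq s$. We construct
$K'$ and $K''$, supported by $Z$, by induction on $s$. The case $s=-1$ is
trivial.

Choose a bar decomposition of $K$ such that $Z$ is a union of simplices. Let $U$
be the union of the $s$-dimensional simplices in $Z$, and $Y=Z\setminus U$. Each
of these simplices is open and closed in $U$, so $K_U$ is the locally finite
direct sum of the terms over them. Write $K_U\simeq A\oplus B$, where $A$
collects the terms of weight $\leq c$ and $B$ those of weight $\geq c+1/2$.
Let $L$ be the cone of $A\to K_U\to K$. By induction, there is a distinguished
triangle of objects supported by $Y$
\[
P\to\sect_YL\to R\tone,\qquad P\in\Emid{\leq c}(M),\quad R\in\Emid{\geq c+1/2}(M).
\]
Let $K''$ be the cone of $P\to L$. The octahedral axiom gives distinguished
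triangles $K'\to K\to K''\tone$ and $A\to K'\to P\tone$. Thus
$K'\in\Emid{\leq c}(M)$.

One has $\sect_YK''\simeq R$ and $K''_{M\setminus Y}\simeq B$. Therefore
\[
(\Edual K'')_Y\simeq\Edual R,\qquad
(\Edual K'')_{M\setminus Y}\simeq(\Edual B)_{M\setminus Y}\simeq(\Edual B)_U.
\]
Both objects lie in $\Emid{\leq-c-1/2}(M)$, the second one by
Lemma~\ref{lem:dualbar} and Proposition~\ref{pro:crit}. Hence so does their
extension $\Edual K''$.
\end{proof}

\section{Riemann-Hilbert correspondence}\label{se:RH}

Let $X$ be a complex manifold of complex dimension $d$. We bound the tensor
powers of a holonomic module, carry the bound over to enhanced solutions, and
compare it with Lemma~\ref{lem:power}. In this section, codimensions are complex
codimensions.

\subsection{$\D$-modules}
We refer to \cite{Kas03} for $\D$-modules. Denote by $\ddual$ the duality
functor, by $\mathsf{D}f^*$ the derived inverse image, and by $\dtens$ the
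derived tensor product over $\sho_X$. These preserve holonomicity. The $n$-th
power of $\shm$ for $\dtens$ is
\[
\shm^{\otimes n}\simeq\mathsf{D}\delta^*(\shm^{\boxtimes n}),
\]
where $\delta\colon X\to X^n$ is the diagonal embedding. If $\shm$ is a coherent
module, then so is its exterior power $\shm^{\boxtimes n}$, and
$\chv(\shm^{\boxtimes n})=\chv(\shm)^n$.

We will use three further classical facts.
\begin{itemize}
\item[(D1)] For a holonomic module $\shm$, there is a locally finite complex
analytic stratification $\{X_\alpha\}$ of $X$ with
$\chv(\shm)\subset\bigcup_\alpha T^*_{X_\alpha}X$ (\cite{Kas75}).
\item[(D2)] Let $i\colon N\to X$ be the embedding of a submanifold of
codimension $r$, and $\shn$ a $\D_X$-module. Then $\mathsf{D}i^*\shn$ lies in
degrees $\geq-r$, being locally a Koszul complex. If $\shn$ is coherent and
$\chv(\shn)\cap T^*_NX$ is contained in the zero section, then
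$\mathsf{D}i^*\shn$ lies in degree $0$ (\cite[Theorem~4.7]{Kas03}).
\item[(D3)] A coherent $\D_X$-module has, locally, a resolution of length at
most $2d$ by free modules of finite rank (see \cite[\S11.2]{KS90}).
\end{itemize}

\begin{lemma}\label{lem:Dpower}
Let $\shm$ and $\{X_\alpha\}$ be as in {\rm(D1)}, and let $Y_j$ be the union of
the strata of codimension $>j$. Then $\shm^{\otimes n}|_{X\setminus Y_j}$ lies
in degrees $\geq-nj$, for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $x$ be a point of a stratum $X_\alpha$ of codimension $r\leq j$. Choose
coordinates $(z,w)\in\C^r\times\C^{d-r}$ near $x$ with $X_\alpha=\{z=0\}$. Near
$\delta(x)$, consider the submanifold
\[
N=\{w^{(1)}=\dots=w^{(n)}\}\subset X^n,
\]
where the superscript indicates the factor. At $\delta(x)$, the covectors in
$\chv(\shm^{\boxtimes n})$ involve only the $dz^{(i)}$, and those conormal to
$N$ involve only the $dw^{(i)}$. So $N$ is non-characteristic at $\delta(x)$,
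hence in a neighborhood of it. By (D2), the inverse image of
$\shm^{\boxtimes n}$ on $N$ lies there in degree $0$. The diagonal has
codimension $(n-1)r\leq nj$ in $N$, and we conclude by (D2) again.
\end{proof}

Note that $Y_j$ is a closed analytic subset of $X$.

\subsection{Enhanced solutions}\label{sse:sol}
Let $\OEn_X$ be the complex of enhanced tempered holomorphic functions
(\cite[Definition~8.2.1]{DK16}). It is an object of $\dere(X)$ with an action of
$\D_X$. For $\shm\in\BDC(\D_X)$ with coherent cohomology, one has
\[
\solE(\shm)=\rhom_{\D_X}(\shm,\OEn_X),\qquad
\drE(\shm)\simeq\solE(\ddual\shm)[d].
\]
The following results are taken from \cite{DK16}; see also the summary in
\cite[\S2]{It20}. Here $\shm,\shn\in\BDC_\hol(\D_X)$.
\begin{itemize}
\item[(R1)] On $\BDC_\hol(\D_X)$, the functors $\drE$ and $\solE$ take values in
$\Erc(X)$ and are fully faithful (\cite[\S9.3 and Theorem~9.5.3]{DK16}).
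\item[(R2)] $\Edual\drE(\shm)\simeq\drE(\ddual\shm)\simeq\solE(\shm)[d]$
(\cite[Theorem~9.4.8]{DK16}).
\item[(R3)] $\solE(\shm\dtens\shn)\simeq\solE(\shm)\ctens\solE(\shn)$. This
combines the compatibilities of $\solE$ with exterior products and with inverse
images (\cite[\S\S9.3--9.4]{DK16}).
\item[(R4)] On regular holonomic complexes, $\drE\simeq e\circ\dr$ and
$\solE\simeq e\circ\sol$, where $\dr$ and $\sol$ are the classical functors
(\cite[\S9.1]{DK16}).
\end{itemize}

For a hypersurface $H$, the module $\sho_X(*H)$ is regular holonomic, and
$\sol(\sho_X(*H))\simeq\C_{X\setminus H}$. So (R3) and (R4) give
\begin{equation}\label{eq:loc}
\solE\bigl(\shn\dtens\sho_X(*H)\bigr)\simeq\solE(\shn)_{X\setminus H}.
\end{equation}

\begin{lemma}\label{lem:ampl}
There is an integer $C$, depending only on $X$, with the following property.
Let $Y\subset X$ be a closed analytic subset, $l\in\Z$, and
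$\shn\in\BDC_\hol(\D_X)$. If $\shn|_{X\setminus Y}$ lies in degrees $\geq-l$,
then
\[
\solE(\shn)_{X\setminus Y}\in\dere^{\leq l+C}(X).
\]
\end{lemma}

\begin{proof}
Choose $b\in\Z$ with $\OEn_X\in\dere^{\leq b}(X)$, and set $C=b+2d$. By (D3),
the enhanced solution complex of a coherent module is locally built from the
$\OEn_X[-i]$ with $0\leq i\leq2d$, and so belongs to $\dere^{\leq C}(X)$. It
follows that $\solE(\tau^{\geq-l}\shn)\in\dere^{\leq l+C}(X)$.

It remains to see that $\solE(\shn')_{X\setminus Y}\simeq0$ for
$\shn'=\tau^{<-l}\shn$. This is a local question, so we may assume that $Y$ is
the intersection of finitely many hypersurfaces $H_i$. The cohomology modules of
$\shn'$ are coherent and supported in $H_i$, so
$\shn'\dtens\sho_X(*H_i)\simeq0$. By \eqref{eq:loc},
$\solE(\shn')_{X\setminus H_i}\simeq0$ for all $i$. Since the open sets
$X\setminus H_i$ form a finite cover of $X\setminus Y$, we conclude by (E1).
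\end{proof}

\subsection{Exactness}

\begin{proposition}\label{pro:key}
For any holonomic $\D_X$-module $\shm$, one has
$\solE(\shm)\in\Emid{\leq d}(X)$.
\end{proposition}

\begin{proof}
Set $K=\solE(\shm)$ and take $\{X_\alpha\}$ as in (D1). By (R1) and
Proposition~\ref{pro:dec}, $K$ has a bar decomposition such that each simplex
lies in a stratum. Let $\CE_W[-m]$ be a term over a simplex $S$, and let $j$ be
the codimension of the stratum containing $S$. Then $S\subset X\setminus Y_j$
and $\dim S\leq2(d-j)$.

For $n\geq1$, the object $(\CE_W[-m])^{\otimes n}$ is a direct summand of
\[
(K_S)^{\otimes n}\simeq(K^{\otimes n})_S\simeq\solE(\shm^{\otimes n})_S,
\]
where we used (E1) and (R3). By Lemmas~\ref{lem:Dpower} and~\ref{lem:ampl}, the
right hand side belongs to $\dere^{\leq nj+C}(X)$. Hence Lemma~\ref{lem:power}
gives
\[
nm+(n-1)\eps(W)\leq nj+C.
\]
Dividing by $n$ and letting $n\to\infty$, we get $m+\eps(W)\leq j$. Therefore
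\begin{equation}\label{eq:sharp}
m+\eps(W)+\tfrac12\dim S\leq d.
\end{equation}
In particular every term has weight $\leq d$, and Proposition~\ref{pro:crit}
applies.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.5.1]{DK19}}]\label{thm:main}
Both $\drE$ and $\solE[d]$ are exact for the middle perversity: for every
$c\in\R$,
\begin{align*}
\drE\bigl(\derd_\hol^{\leq c}(\D_X)\bigr)&\subset\Emid{\leq c}(X),&
\solE\bigl(\derd_\hol^{\leq c}(\D_X)\bigr)&\subset\Emid{\geq d-c}(X),\\
\drE\bigl(\derd_\hol^{\geq c}(\D_X)\bigr)&\subset\Emid{\geq c}(X),&
\solE\bigl(\derd_\hol^{\geq c}(\D_X)\bigr)&\subset\Emid{\leq d-c}(X).
\end{align*}
Moreover, the following squares of fully faithful functors commute up to
isomorphism:
\[
\xymatrix@C=2.5em{
\Mod_\hol(\D_X)\ar[r]^-{\drE}&\Emid{0}(X)\\
\Mod_\rh(\D_X)\ar[u]\ar[r]^-{\dr}&\Dmid{0}(\C_X),\ar[u]_-e
}
\qquad
\xymatrix@C=2.5em{
\Mod_\hol(\D_X)^\op\ar[r]^-{\solE}&\Emid{d}(X)\\
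\Mod_\rh(\D_X)^\op\ar[u]\ar[r]^-{\sol}&\Dmid{d}(\C_X).\ar[u]_-e
}
\]
\end{theorem}

\begin{proof}
Let $\shm$ be a holonomic module. By Proposition~\ref{pro:key} for $\shm$ and
for $\ddual\shm$, the objects $\solE(\shm)[d]$ and $\drE(\shm)$ belong to
$\Emid{\leq0}(X)$. They are dual to each other by (R2), so both belong to
$\Emid{0}(X)$.

A complex $\shm\in\BDC_\hol(\D_X)$ is built from the objects $(H^i\shm)[-i]$.
These are sent to $\Emid{i}(X)$ by $\drE$, and to $\Emid{d-i}(X)$ by $\solE$.
The four inclusions follow, since their right hand sides are closed under
extensions.

In the two squares, the bottom arrows are given by the classical correspondence
of \cite{Kas75,Kas84}, as perverse sheaves belong to $\Dmid{0}(\C_X)$ by
definition. The right arrows are given by Corollary~\ref{cor:e}. The top and
right arrows are fully faithful by (R1) and (E3), and commutativity is (R4).
\end{proof}

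\begin{remark}
The proof in \cite{DK19} gives a lower bound which is better by $1/2$ than the
one required by the theorem: for a holonomic module $\shm$ and a closed
subanalytic set $Z$ of dimension $\leq k$, one has
$\sect_Z\drE(\shm)\in\dere^{\geq-k/2}(X)$. Our proof gives this too. It is
enough to insert \eqref{eq:sharp} into \eqref{eq:P2}, and to use
$\drE(\shm)\simeq(\Edual\solE(\shm))[-d]$.
\end{remark}

\end{document}
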